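# A short proof of uniform convergence to equilibrium for mean-field kinetic particles in non-convex landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillin and Monmarché proved that mean-field kinetic Langevin particles in a non-convex potential converge to equilibrium at a rate independent of their number. They deduced the same convergence for the Vlasov–Fokker–Planck equation. We give a short proof from textbook facts, valid in their whole temperature range and for every friction. The uniform log-Sobolev inequality comes from one maximum principle and Hölder's inequality. The kinetic estimates come from one Girsanov shift. We use no conditional measures, no spin-system criterion and no modified entropy.

## 1. The theorem

Let $U:\mathbb R^d\times\mathbb R^d\to\mathbb R$ be symmetric, let $\gamma,\sigma>0$, and put $\beta=2\gamma/\sigma^2$. For $x\in(\mathbb R^d)^N$ set
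$$U_N(x)=\frac1{2N}\sum_{i,j}U(x_i,x_j),\qquad\text{so that}\qquad \nabla_iU_N(x)=\frac1N\sum_j\nabla_1U(x_i,x_j).$$
The particle system $Z=(X,V)$ solves
$$dX=V\,dt,\qquad dV=-\gamma V\,dt-\nabla U_N(X)\,dt+\sigma\,dB. \tag{1}$$
Its semigroup is $P_t$. Its equilibrium is $\mu_N=\pi_N\otimes\mathcal N(0,\beta^{-1}I)$, where $\pi_N\propto e^{-\beta U_N}$.

Let $\mathcal P_2$ be the set of laws on $\mathbb R^{2d}$ with a finite second moment. For $\nu\in\mathcal P_2$ put $U_\nu(x)=\int U(x,x')\,\nu(dx'dv')$. The solution $m_t$ of the Vlasov–Fokker–Planck equation is the law at time $t$ of the solution of
$$d\bar X=\bar V\,dt,\qquad d\bar V=-\gamma\bar V\,dt-\nabla U_{m_t}(\bar X)\,dt+\sigma\,dB. \tag{2}$$
The free energy is
$$\mathcal F(\nu)=\int\nu\log\nu+\frac\beta2\int|v|^2d\nu+\frac\beta2\iint U\,d\nu\,d\nu$$
for densities in $\mathcal P_2$, and $+\infty$ otherwise. Write $\mathcal H=\mathcal F-\inf\mathcal F$.

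We write $H(\cdot|\cdot)$ for relative entropy, $W_2$ for the Wasserstein distance, and $\operatorname{Ent}_\mu f=\mu(f\log f)-\mu(f)\log\mu(f)$. A measure $\mu$ satisfies $\mathrm{LSI}(\rho)$ if, for smooth positive integrable $f$,
$$\operatorname{Ent}_\mu f\le\frac1{2\rho}\int\frac{|\nabla f|^2}{f}\,d\mu .$$

**Hypothesis (A).** The function $U$ is smooth and its derivatives of order at least two are bounded. Put $M=\sup\|\nabla^2U\|$ and $L=\sup\|\nabla_1\nabla_2U\|$, in operator norm. There are $c>0$ and $c',R\ge0$ such that, for all $x,y,x'\in\mathbb R^d$,
$$(\nabla_1U(x,x')-\nabla_1U(y,x'))\cdot(x-y)\ge c|x-y|^2-c'|x-y|\,\mathbf 1_{|x-y|\le R}, \tag{3}$$
and
$$\lambda:=\beta\big(c\,e^{-\beta c'R/4}-L\big)>0 .$$

Assumption 1 of [GM] implies (A), with $c=c_V+c_W$ and $c'=c_V'+c_W'$. Its conditions $c>L$ and $\beta<\beta_0$ say exactly that $\lambda>0$.

**Theorem.** Assume (A).

**(a)** For every $N$, the measure $\pi_N$ satisfies $\mathrm{LSI}(\lambda)$, and $\mu_N$ satisfies $\mathrm{LSI}(\rho)$ with $\rho=\min(\lambda,\beta)$.

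**(b)** There are $C,\chi>0$, depending only on $\lambda,M,\gamma,\sigma$, such that for all $N$, all $t>0$ and all laws $\nu$ on $\mathbb R^{2dN}$,
$$H(\nu P_t|\mu_N)\le Ce^{-\chi t}H(\nu|\mu_N), \tag{4}$$
$$H(\nu P_t|\mu_N)\le C(1\wedge t)^{-3}\,W_2^2(\nu,\mu_N), \tag{5}$$
$$W_2(\nu P_t,\mu_N)\le Ce^{-\chi t}\,W_2(\nu,\mu_N). \tag{6}$$

**(c)** The free energy has a unique minimizer $m_\infty$. With the same constants, for every $m_0$ and $t>0$,
$$\mathcal H(m_t)\le Ce^{-\chi t}\mathcal H(m_0),\qquad \mathcal H(m_t)\le \frac{C\,W_2^2(m_0,m_\infty)}{(1\wedge t)^3},$$
$$W_2(m_t,m_\infty)\le Ce^{-\chi t}\,W_2(m_0,m_\infty).$$

Parts (a), (b) and (c) contain Proposition 1, Theorem 2 and Theorem 3 of [GM]. We have corrected two slips in the statement of the last one. Its free energy is written for $\beta=1$. Its second estimate is printed with $m_t$ on the right, where its proof gives $m_0$. We do not repeat the corollaries that [GM] derives from these theorems.

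## 2. Previous work and what is new

**The known proof.** The proof in [GM] follows the strategy of [M1] and rests on four groups of imported results.

1. Part (a) comes from [GLWZ]. It combines Wu's Lipschitz estimate for the Poisson equation [Wu], a bound on the interdependence of the conditional laws, and Zegarliński's theorem on spin systems [Z]. The conditional laws also need the Bakry–Émery and Holley–Stroock theorems.
2. Estimate (4) comes from Villani's modified entropy [V], through the commutator theorem of [M2].
3. Estimate (5) comes from the Girsanov coupling of Guillin and Wang [GW].
4. Part (c) uses further results of [GLWZ] on the free energy, and Lyapunov moment bounds.

I know of no simpler proof under the same hypothesis. Later approaches need other assumptions:

- [CLRW] assumes a convex mean-field energy.
- [HKMR] allows non-gradient forces. It needs a dissipativity condition that restricts the friction, and an interaction below a dimension-dependent threshold.
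- The optimal transport proofs of entropy decay assume convexity [Lu], or a negative curvature bound dominated by the Talagrand constant [LL].
- The uniform log-Sobolev inequalities of [Wa, BBD, M3] assume flat convexity or conditions on the free energy.

**What is new.** The main new step is the proof of (a) in Section 4. We show that the overdamped semigroup contracts a Lipschitz seminorm of $\log f$, and that this alone forces hypercontractivity. These two lemmas replace all of item 1.

Item 2 is then unnecessary, because the coupling needed for (5) also gives (4). We prove that coupling estimate in full. Item 4 reduces to one variance computation and lower semicontinuity.

The proof also gives slightly more. It does not use the "convex plus bounded" decomposition assumed in [GM]. The constant $\lambda$ is explicit and involves neither $N$ nor $d$. It is optimal for the Gaussian model $U=\frac c2(|x|^2+|x'|^2)-Lx\cdot x'$.

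**Borrowed ideas.** The distance in Lemma 1 is of the type used in Eberle's componentwise reflection coupling [E]. The two-point maximum principle is the analytic form of that coupling; see [PP, Co] for its use on nonlinear equations.

Deriving entropy inequalities from Lipschitz bounds on $\log Qf$, for a Markov operator $Q$, is the approach of [CMS, CS]. There the bound comes from a $W_\infty$ estimate, which gives no contraction for non-convex potentials. The iteration in Lemma 2 is Boyd's power method [B], applied to log-Sobolev constants of finite chains in [GHT]. Lemma 3 is the Harnack inequality of [GW], and its two limiting forms are classical.

## 3. Preliminaries

Let $\mathcal C$ be the class of smooth functions $f$ with $\inf f>0$ that are bounded together with all their derivatives. By truncation and mollification, it suffices to check a log-Sobolev inequality on $\mathcal C$.

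Besides Girsanov's theorem, we use only the following standard facts.

- **Semigroups.** Let $Q_t$ be the semigroup generated by $\Delta-\beta\nabla U_N\cdot\nabla$. The drifts have bounded derivatives, so $Q_t$ and $P_t$ preserve $\mathcal C$ and solve their Kolmogorov equations classically. The operator $Q_t$ is symmetric in $L^2(\pi_N)$. The operator $P_t$ preserves $\mu_N$, and its adjoint is $SP_tS$, where $Sf(x,v)=f(x,-v)$. Equation (2) is well posed in $\mathcal P_2$, with locally bounded second moments [S].
- **Entropy.** We have $H(\nu|\mu)=\sup_g\{\nu(g)-\log\mu(e^g)\}$, over bounded $g$. The function $H(\cdot|\mu)$ is weakly lower semicontinuous and has compact sublevel sets. It decreases under Markov kernels that preserve $\mu$. If $\mu$ is a product, it dominates the sum of the marginal entropies.
- **Log-Sobolev inequalities.** The law $\mathcal N(0,\beta^{-1}I)$ satisfies $\mathrm{LSI}(\beta)$, and a product of two measures inherits the smaller constant [G]. Also, $\mathrm{LSI}(\rho)$ implies Talagrand's inequality $W_2^2(\nu,\mu)\le\frac2\rho H(\nu|\mu)$ [OV].

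We record two consequences of (A). First, $\|\nabla^2U_N\|\le M$, because
$$|\xi\cdot\nabla^2U_N\,\xi|\le\frac M{2N}\sum_{i,j}(|\xi_i|^2+|\xi_j|^2)=M|\xi|^2 .$$

Second, take $y=0$ in (3), use $|\nabla_1U(0,x')|\le|\nabla_1U(0,0)|+L|x'|$, and symmetrize. For $w=(x,x')$ this gives $w\cdot\nabla U(w)\ge(c-L)|w|^2-\mathrm{const}\,|w|$. Hence, with $c_0=(c-L)/4>0$,
$$U(x,x')-c_0(|x|^2+|x'|^2)\quad\text{and}\quad x\cdot\nabla U_N(x)\quad\text{are bounded below.} \tag{7}$$
In particular, $\pi_N$ is well defined and has Gaussian tails.

## 4. The log-Sobolev inequality: proof of (a)

Write $\Phi=\beta U_N$, $\pi=\pi_N$, $(a,b,\ell)=(\beta c,\beta c',\beta L)$ and $\kappa=e^{bR/4}$. Then $a-\kappa\ell=\kappa\lambda$.

Given two configurations $x,y$, write $x_i-y_i=r_ie_i$ with $r_i\ge0$ and $|e_i|=1$. When $r_i=0$, the unit vector $e_i$ is arbitrary. Put $\bar r=\frac1N\sum_jr_j$. Changing the two arguments of $\nabla_1U$ one at a time gives
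$$e_i\cdot(\nabla_i\Phi(x)-\nabla_i\Phi(y))\ge ar_i-b\,\mathbf 1_{0<r_i<R}-\ell\bar r. \tag{8}$$
The case $r_i=R$ follows from $r_i>R$ by continuity.

Define
$$\varphi(r)=\int_0^re^{b(R-s)_+/4}\,ds,\qquad D(x,y)=\sum_i\varphi(r_i),\qquad [g]=\sup_{x\ne y}\frac{g(x)-g(y)}{D(x,y)} .$$
Then $1\le\varphi'\le\kappa$, and $4\varphi''=-b\varphi'$ on $(0,R)$. Since $D(x,y)\ge|x-y|$, the seminorm $[\log f]$ is finite for $f\in\mathcal C$.

**Lemma 1.** For $f\in\mathcal C$, we have $[\log Q_tf]\le e^{-\lambda t}[\log f]$.

*Proof.* The bounded function $u=\log Q_tf$ solves
$$\partial_tu=\Delta u-\nabla\Phi\cdot\nabla u+|\nabla u|^2. \tag{9}$$
We compare $u$ at two points. The quadratic term will cancel because $D$ is translation invariant.

Assume that $f$ is not constant, put $k=k(t)=e^{-\lambda t}[\log f]$, and suppose that the claim fails at time $T$. Then for some $\delta>0$ and all small $\varepsilon>0$, the function
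$$\Psi(t,x,y)=u(t,x)-u(t,y)-k(t)D(x,y)-\delta t-\varepsilon|x|^2,\qquad 0\le t\le T,$$
has a positive supremum. It tends to $-\infty$ at spatial infinity and is nonpositive at $t=0$. So it attains its maximum at some $(t,x,y)$ with $t>0$. At this point $\partial_t\Psi\ge0$ and $\varepsilon|x|^2\le2\|u\|_\infty$.

*First derivatives.* Let $\xi=\nabla u(t,y)$. Translating $x$ and $y$ together gives $\nabla u(t,x)=\xi+2\varepsilon x$.

Now move $y_i$ alone. If $r_i>0$, we get $\xi_i=k\varphi'(r_i)e_i$. If $r_i=0$, we get $|\xi_i|\le k\kappa$, and we choose $e_i$ so that $\xi_i=|\xi_i|e_i$. In both cases, multiplying (8) by $|\xi_i|$ yields
$$\xi_i\cdot(\nabla_i\Phi(x)-\nabla_i\Phi(y))\ge k(ar_i-\kappa\ell\bar r)-b|\xi_i|\,\mathbf 1_{0<r_i<R}. \tag{10}$$

*Second derivatives.* For a unit vector $e\in\mathbb R^d$, moving $(x_i,y_i)$ to $(x_i+se,\,y_i+se)$ leaves $D$ unchanged. Hence
$$\partial_e^2u(t,x)-\partial_e^2u(t,y)\le2\varepsilon,$$
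where the derivatives act on the $i$-th particle.

If $0<r_i<R$, we can also move to $(x_i+se_i,\,y_i-se_i)$, which changes $r_i$ to $r_i+2s$. This improves the bound in the direction $e_i$ to $2\varepsilon+4k\varphi''(r_i)=2\varepsilon-b|\xi_i|$. Summing over an orthonormal basis containing $e_i$ gives
$$\Delta_iu(t,x)-\Delta_iu(t,y)\le2d\varepsilon-b|\xi_i|\,\mathbf 1_{0<r_i<R}. \tag{11}$$

*Conclusion.* Subtract (10) from (11) and sum over $i$. The indicator terms cancel, so (9) gives
$$\partial_tu(t,x)-\partial_tu(t,y)\le-k\kappa\lambda\sum_ir_i+\Big(2dN\varepsilon-2\varepsilon\,x\cdot\nabla\Phi(x)+|\xi+2\varepsilon x|^2-|\xi|^2\Big).$$
The first term is at most $-\lambda kD(x,y)=k'(t)D(x,y)$. The bracket is at most $O(\sqrt\varepsilon)$, by (7) and the bounds $|\xi_i|\le k\kappa$ and $\varepsilon|x|=O(\sqrt\varepsilon)$. Thus $0\le\partial_t\Psi\le O(\sqrt\varepsilon)-\delta$, which is false for small $\varepsilon$. ∎

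**Lemma 2.** For $f\in\mathcal C$ and $t\ge0$, with norms taken with respect to $\pi$,
$$\|Q_tf\|_{1+e^{\lambda t}}\le\|f\|_{1+e^{-\lambda t}}. \tag{12}$$

*Proof.* Fix $\tau>e^{-\lambda t}$. The exponents $p=1+\tau$ and $q=1+1/\tau$ are conjugate. Define functions in $\mathcal C$ by $f_0=f$ and $f_{n+1}=(Q_tf_n)^{1/\tau}$, so that $f_{n+1}^p=(Q_tf_n)^q$. By symmetry of $Q_t$ and Hölder's inequality,
$$\|Q_tf_n\|_q\|f_{n+1}\|_p=\int f_{n+1}\,Q_tf_n\,d\pi=\int f_n\,Q_tf_{n+1}\,d\pi\le\|f_n\|_p\|Q_tf_{n+1}\|_q .$$
So the ratio $\|Q_tf_n\|_q/\|f_n\|_p$ is nondecreasing in $n$.

By Lemma 1, $[\log f_n]\le(e^{-\lambda t}/\tau)^n[\log f]\to0$. Therefore $f_n/f_n(0)\to1$ pointwise. This sequence is dominated by $e^{[\log f]D(\cdot,0)}$, which has all moments under $\pi$. Hence
$$\frac{\|Q_tf\|_q}{\|f\|_p}\le\frac{\|Q_tf_n\|_q}{\|f_n\|_p}\le\frac{\|f_n\|_q}{\|f_n\|_p}\longrightarrow1 .$$
Let $\tau\downarrow e^{-\lambda t}$. ∎

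Inequality (12) is an equality at $t=0$, so we differentiate there, as in [G]. This is legitimate because $|\partial_tQ_tf|\le\mathrm{const}\,(1+|x|)$ for $t\le1$. Normalize $\|f\|_2=1$, so that $\partial_p\|f\|_p=\frac14\operatorname{Ent}_\pi f^2$ at $p=2$. We obtain
$$\frac\lambda4\operatorname{Ent}_\pi f^2-\int|\nabla f|^2d\pi\le-\frac\lambda4\operatorname{Ent}_\pi f^2 .$$
This is $\mathrm{LSI}(\lambda)$ for the function $f^2$. Tensorizing with the Gaussian law of the velocities proves (a). ∎

## 5. The kinetic estimates: proof of (b)

Write $\mu=\mu_N$ and $A=2(4+\gamma+M)^2/\sigma^2$.

**Lemma 3.** Let $f>0$ be bounded and measurable, let $0<t\le1$, and let $p>1$. For all $z,z'\in\mathbb R^{2dN}$,
$$\log P_tf(z')\le\frac1p\log P_t(f^p)(z)+\frac{A|z-z'|^2}{(p-1)\,t^3}. \tag{13}$$

*Proof.* Write $z'-z=(\xi,\zeta)$ and $r=|z-z'|$. For $s\in[0,t]$ let
$$h(s)=(1-s/t)^2\big((1+2s/t)\,\xi+s\,\zeta\big).$$
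Then $(h,h')$ equals $z'-z$ at $s=0$ and vanishes at $s=t$. Moreover $|h|\le2r$, $|h'|\le2r/t$ and $|h''|\le8r/t^2$.

Let $Z=(X,V)$ solve (1) from $z$. The process $(X+h,V+h')$ starts at $z'$ and equals $Z_t$ at time $t$. It solves (1) with $dB$ replaced by $dB+\psi\,ds$, where
$$\sigma\psi=h''+\gamma h'+\nabla U_N(X+h)-\nabla U_N(X).$$
The bounds on $h$ give $\frac12\int_0^t|\psi|^2ds\le\Theta:=Ar^2/t^3$.

By Girsanov's theorem, $P_tf(z')=\mathbb E[\mathcal R f(Z_t)]$, where
$$\mathcal R=\exp\Big(-\int_0^t\psi\cdot dB-\frac12\int_0^t|\psi|^2ds\Big).$$
Let $q=p/(p-1)$. The variable $\mathcal R^q$ is the terminal value of an exponential martingale times a factor at most $e^{q(q-1)\Theta}$. So $\|\mathcal R\|_q\le e^{\Theta/(p-1)}$, and Hölder's inequality gives (13). ∎

**Proof of (4): let $p\to1$.** Take $f\in\mathcal C$, $t=1$, $p=1+s$ and $z'=z+s\omega$ in (13). Both sides tend to $\log P_1f(z)$ as $s\downarrow0$. Comparing their derivatives gives
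$$\omega\cdot\nabla\log P_1f\le\frac{P_1(f\log f)}{P_1f}-\log P_1f+A|\omega|^2 .$$
With $\omega=\nabla\log P_1f/(2A)$, this reads
$$\frac{|\nabla P_1f|^2}{P_1f}\le4A\big(P_1(f\log f)-P_1f\log P_1f\big).$$
Integrate against the invariant measure $\mu$ and apply (a) to the left side:
$$2\rho\operatorname{Ent}_\mu P_1f\le4A\big(\operatorname{Ent}_\mu f-\operatorname{Ent}_\mu P_1f\big).$$
Therefore
$$\operatorname{Ent}_\mu P_1f\le e^{-2\chi}\operatorname{Ent}_\mu f,\qquad \chi:=\tfrac12\log\Big(1+\frac\rho{2A}\Big).$$

Any density of finite entropy is an $L^1(\mu)$ limit of functions in $\mathcal C$ whose entropies converge: truncate, then mollify. By lower semicontinuity, the inequality extends to all such densities.

If $\nu=f\mu$, then $\nu P_1$ has density $SP_1Sf$, and $S$ preserves entropy. Iterating, and using that entropy is nonincreasing in time, we get
$$H(\nu P_t|\mu)\le e^{-2\chi\lfloor t\rfloor}H(\nu|\mu).$$

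**Proof of (5): let $p\to\infty$.** Let $g$ be bounded and $t\le1$. Jensen's inequality gives $P_tg\le p\log P_te^{g/p}$. Apply (13) to $f=e^{g/p}$, multiply by $p$, and let $p\to\infty$:
$$P_tg(z')\le\log P_te^g(z)+At^{-3}|z-z'|^2 .$$
Integrate against an optimal coupling of $z'\sim\nu$ and $z\sim\mu$. By Jensen's inequality and the invariance of $\mu$,
$$\nu P_t(g)-\log\mu(e^g)\le At^{-3}W_2^2(\nu,\mu).$$
The supremum over $g$ gives (5), with constant $A$. For $t>1$, use the monotonicity of entropy.

**Proof of (6).** For $t\ge1$, Talagrand's inequality and the two estimates just proved give
$$W_2^2(\nu P_t,\mu)\le\frac2\rho\,e^{-2\chi\lfloor t-1\rfloor}H(\nu P_1|\mu)\le\frac{2A}\rho\,e^{-2\chi(t-2)}W_2^2(\nu,\mu).$$
For $t\le1$, drive two solutions of (1) by the same Brownian motion. The drift is $(1+\gamma+M)$-Lipschitz, so $W_2(\nu P_t,\mu)\le e^{1+\gamma+M}W_2(\nu,\mu)$. This proves (b). ∎

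## 6. The mean-field limit: proof of (c)

We may assume $m_0\in\mathcal P_2$, since otherwise the right sides in (c) are infinite. All limits below are as $N\to\infty$, with $t$ fixed.

**Step 1: a variance bound.** If $\nu\in\mathcal P_2$ and $(\bar X,\bar V)\sim\nu^{\otimes N}$, then
$$\sum_i\mathbb E\,|\nabla_iU_N(\bar X)-\nabla U_\nu(\bar X_i)|^2\le2L^2\int|x|^2d\nu. \tag{14}$$
Indeed, the $i$-th difference is $\frac1N\sum_j\eta_{ij}$, where $\eta_{ij}=\nabla_1U(\bar X_i,\bar X_j)-\nabla U_\nu(\bar X_i)$. Each term satisfies $\mathbb E|\eta_{ij}|^2\le2L^2\int|x|^2d\nu$. For $j\ne i$, the variable $\eta_{ij}$ is centred given $(\bar X_l)_{l\ne j}$. So $\eta_{i1},\dots,\eta_{iN}$ are orthogonal, and (14) follows.

**Step 2: finite times.** Let $\bar Z$ consist of $N$ independent solutions of (2) with initial law $m_0$. Let $Z$ solve (1) with the same initial data and Brownian motions. Its law is $m_t^N:=m_0^{\otimes N}P_t$.

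The drift of $\bar Z$ differs from the drift of (1) evaluated at $\bar Z$ by the error in (14), with $\nu=m_s$ at time $s$. Gronwall's lemma therefore gives $\mathbb E|Z_t-\bar Z_t|^2=O(1)$. Hence
$$W_2(m_t^N,m_t^{\otimes N})=O(1). \tag{15}$$
By exchangeability, each particle contributes $O(1/N)$ to this expectation. So the two-particle marginal of $m_t^N$ converges weakly to $m_t^{\otimes2}$.

**Step 3: the minimizer.** Let $\alpha\propto e^{-\beta(c_0|x|^2+|v|^2/2)}$ and
$$G(x,x')=\tfrac\beta2\big(U(x,x')-c_0|x|^2-c_0|x'|^2\big).$$
The function $G$ is continuous, has at most quadratic growth, and is bounded below by (7). After adding a constant to $\mathcal F$, which does not change $\mathcal H$, we have
$$\mathcal F(\nu)=H(\nu|\alpha)+\iint G\,d\nu\,d\nu,\qquad \mu_N\propto e^{-\frac1N\sum_{i,j}G(x_i,x_j)}\,\alpha^{\otimes N}.$$
So $\mathcal F$ is lower semicontinuous with compact sublevel sets, and it has a minimizer.

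Let $m$ be any minimizer, and let $\hat m\propto e^{-\beta(U_m(x)+|v|^2/2)}$. Use the convexity of $H(\cdot|\alpha)$ and expand the quadratic term:
$$0\le\mathcal F\big((1-s)m+s\hat m\big)-\mathcal F(m)\le-sH(m|\hat m)+O(s^2)\qquad(s\downarrow0).$$
Thus $m=\hat m$. The gradient of $\log(dm^{\otimes N}/d\mu_N)$ therefore has position components $\beta(\nabla_iU_N(x)-\nabla U_m(x_i))$, and its velocity components vanish. By (a), (14) and Talagrand's inequality,
$$H(m^{\otimes N}|\mu_N)=O(1),\qquad W_2(m^{\otimes N},\mu_N)=O(1). \tag{16}$$
Since $W_2^2(\nu^{\otimes N},m^{\otimes N})=NW_2^2(\nu,m)$, it follows that
$$\tfrac1NW_2^2(\nu^{\otimes N},\mu_N)\to W_2^2(\nu,m)\qquad\text{for all }\nu\in\mathcal P_2. \tag{17}$$
The left side does not depend on the choice of $m$, so the minimizer $m=m_\infty$ is unique. By (15), we also have
$$\tfrac1NW_2^2(m_t^N,\mu_N)\to W_2^2(m_t,m_\infty). \tag{18}$$

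**Step 4: entropies.** For an exchangeable law $\nu_N$ with a finite second moment,
$$\frac{H(\nu_N|\mu_N)}N=\frac{H(\nu_N|\alpha^{\otimes N})}N+\int\Big(\frac{N-1}NG(x_1,x_2)+\frac1NG(x_1,x_1)\Big)d\nu_N+K_N, \tag{19}$$
where $K_N$ comes from the normalization of $\mu_N$.

For $\nu_N=\nu^{\otimes N}$, the right side is $\mathcal F(\nu)+K_N+O(1/N)$. Taking $\nu=m_\infty$ and using (16) shows that $K_N\to-\mathcal F(m_\infty)$. Taking $\nu=m_0$ then gives
$$\tfrac1NH(m_0^{\otimes N}|\mu_N)\to\mathcal H(m_0). \tag{20}$$
For $\nu_N=m_t^N$, the first term on the right of (19) is at least the entropy of the one-particle marginal relative to $\alpha$. The weak convergence in Step 2, lower semicontinuity and the lower bound on $G$ give
$$\liminf\tfrac1NH(m_t^N|\mu_N)\ge\mathcal H(m_t). \tag{21}$$

Finally, apply (4), (5) and the square of (6) to $\nu=m_0^{\otimes N}$, and divide by $N$. By (17), (18), (20) and (21), the three estimates of (c) follow in the limit. ∎
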